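# Cube sums 2p and 2p² over ℤ₃-towers: exact ranks and the Birch–Swinnerton-Dyer formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $E_D$ be the elliptic curve $X^3+Y^3=D$. For a prime $p\equiv4,7\pmod 9$ put $q=p^e$, where $e=1$ if $p\equiv4$ and $e=2$ if $p\equiv7$.

Say that $E/F$ has **BSD rank $r$** if $\operatorname{rank}E(F)=\operatorname{ord}_{s=1}L(E/F,s)=r$ and $Ш(E/F)$ is finite. In that case put
$$\mathfrak B(E/F)=\frac{L^*(E/F,1)\,|E(F)_{\rm tors}|^2}{\Omega(E/F)\operatorname{Reg}(E/F)\,|Ш(E/F)|\prod_v c_v},$$
where the period includes the discriminant factor. The BSD formula says that $\mathfrak B=1$. Its 3-part says that $\mathfrak B\in\mathbb Z_{(3)}^\times$.

### Previous results

Gunri, Jha and Majumdar [GJM] proved that if 2 is not a cube modulo $p$, then $E_{2q}/\mathbb Q$ has BSD rank 1 and satisfies the BSD formula up to a power of 2.

OpenAI has since announced the full BSD conjecture for every elliptic curve over $\mathbb Q$ of Selmer corank at most one [OA]. With the known 3-descent, this settles $E_{2q}/\mathbb Q$ for all $p$. We therefore work over number fields, where the ranks become arbitrarily large.

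The results I know for $\mathbb Z_3$-towers are asymptotic. In the cyclotomic tower the rank is bounded, by theorems of Rohrlich and Rubin. In the anticyclotomic tower, where 3 ramifies in the CM field, the rank is known in sufficiently high layers up to an undetermined constant [LX, BKNO].

A preprint of Fan and Wan [FW] states a rank-one Selmer converse for self-dual CM characters. Combined with a descent, it would give another route to our rank statements, but not to a BSD formula. Beyond elliptic curves over $\mathbb Q$, the formula for CM curves is known in rank zero [BF]. Castella [Ca] treats Hecke $L$-functions with a simple zero, at split primes greater than 3.

### New results

Let $\omega=e^{2\pi i/3}$ and $K=\mathbb Q(\omega)$. Let $\mathbb Q_n$ be the layer of degree $3^n$ in the cyclotomic $\mathbb Z_3$-extension of $\mathbb Q$. Put
$$j_n=j(3^{n+1}\omega),\qquad F_n=\mathbb Q(j_n),\qquad K_n=K(j_n).$$
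Then $[F_n:\mathbb Q]=3^n$, and $K_\infty=\bigcup K_n$ is the anticyclotomic $\mathbb Z_3$-extension of $K$.

**Theorem 1.** *Let $p\equiv4,7\pmod9$ be prime and let $E=E_{2q}$.*

*(a) For every such $p$ and every $n\ge0$, the curve $E/\mathbb Q_n$ has BSD rank 1, and $\mathfrak B(E/\mathbb Q_n)=\mathfrak B(E/\mathbb Q)$.*

*(b) If at least one of 2 and 3 is not a cube modulo $p$, then $E_{2qj_n}/F_n$ has BSD rank $3^n$ for every $n\ge0$.*

*(c) If 3 is not a cube modulo $p$, then $E/F_n$ has BSD rank $(3^n+1)/2$ for every $n\ge0$. Moreover $\mathfrak B(E/K_n)/\mathfrak B(E/K_1)\in\mathbb Z_{(3)}^\times$ for $n\ge1$.*

The second theorem proves the 3-part of the BSD formula in unbounded rank, with any number of prime factors.

**Theorem 2.** *Let $m>1$ be cube-free, with all prime factors $\equiv1\pmod3$. Let $s(m)$ be the (finite) number of primes of $K_\infty$ dividing $m$, and suppose $3^n>s(m)$. Then $C=E_{2mj_n}$ has BSD rank $3^n$ over $F_n$, the group $Ш(C/K_n)$ has order prime to 3, and*
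$$\mathfrak B(C/F_n)^2=\mathfrak B(C/K_n)\in\mathbb Z_{(3)}^\times .$$

Neither proof uses [OA] or [FW]. The case $n=0$ of Theorem 1(a) removes the cubic residue hypothesis from the rank statement of [GJM] by an explicit construction. That case and the case $n=0$ of (b) also follow from [OA]. The new content lies in the higher layers and in Theorem 2.

Theorem 1(a) extends the whole main theorem of [GJM] from $\mathbb Q$ to every $\mathbb Q_n$. If one grants [OA] for the two rational curves $E_{2q}$ and $E_{6q}$, then the full BSD conjecture holds for $E/\mathbb Q_n$ for all $p$ and $n$. In case (c), its 3-part then holds for every $E/K_n$. For the curves of large rank, I do not prove the formula at primes other than 3.

### Credit for the methods

Section 4 follows the strategy of Elkies and Yin for Sylvester's conjecture (see [BT2, §1.2.2]). It compares reductions at the two primes above $p$, as in [DV] and [GJM]. The argument using Mazur's theorem and the reciprocity argument for higher layers are added here.

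Section 5 uses Satgé's translation of a CM point by a torsion point, as in [CST] and [GJM]. It also uses the congruence between a cubic projector and a trace, as in [BT2]. Deducing the 3-part from an index computation follows the plan of [CST] and [GJM].

## 2. Notation and quoted results

Put $\mathcal O=\mathbb Z[\omega]$ and $\lambda=\sqrt{-3}$. Write $p=\pi\bar\pi$ with $\pi\equiv1\pmod3$. We write $a\sim b$ if $a/b$ is a cube in the field under discussion. Note that $2q\equiv-1\pmod 9$ is a cube in $\mathbb Q_3$, and that $(\omega/\pi)_3=(\omega/\bar\pi)_3=\omega^e$.

Let $\mathcal O_c$ be the order of conductor $c$ and $H_c$ its ring class field. We use the following standard facts.

- $H_6=K(\sqrt[3]2)$, and $\sqrt[3]m\in H_{3\operatorname{rad}(m)}$.
- $K_n=H_{3^{n+1}}$, and 2 splits completely in $K_\infty/K$.
- $K_{n+1}=K_n(\sqrt[3]{j_n})$ [Cox, §12], and $j_0=-2^{15}\cdot3\cdot5^3\sim3$.

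Over a field $k\supset K$ we use the model
$$E_D:\ y^2=x^3+\delta^2,\qquad \delta=4D,\qquad[\omega](x,y)=(\omega x,y).$$
If $\chi_\theta$ is the Kummer character of $\theta$, twisting gives
$$E_{a\theta}(k)=\{X\in E_a(k(\sqrt[3]\theta)):gX=[\chi_\theta(g)]X\text{ for all }g\}.\tag{2.1}$$
For $D\in K^\times$, the Hecke character of $E_D$ is $\psi_D((\alpha))=\alpha\,(D/\alpha)_3^{-1}$ for $\alpha\equiv1\pmod3$.

**(W)** Ranks, orders of vanishing, finiteness of $Ш$, and $\mathfrak B$ are invariant under isogeny and Weil restriction [Mi]. For these purposes, $E_a$ over a cubic extension $k(\sqrt[3]\theta)$ may be replaced by $E_a\times E_{a\theta}\times E_{a\theta^2}$ over $k$. Likewise, if $D\in F$ and $\omega\notin F$, then $E_D$ over $FK$ may be replaced by $E_D\times E_D$ over $F$.

**(BT)** If $g$ is a CM newform of weight 2 on $\Gamma_1(N)$ whose Bloch–Kato Selmer space at some prime vanishes, then $L(g,1)\ne0$ [BT1, Theorem 3.1].

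**(BF)** Suppose $E/k$ has CM by $\mathcal O$, the extension $k(E_{\rm tors})/K$ is abelian, and $L(E/k,1)\ne0$. Then $E/k$ has BSD rank 0 and $\mathfrak B(E/k)=1$ [BF, Theorem 1.1 and Corollary 1].

**(YZZ)** Let $\varphi$ be a modular parametrization attached to a weight 2 newform $g$. Let $x$ be a point with CM by $K$, and let $\chi$ be a finite order character of $\operatorname{Gal}(K^{\rm ab}/K)$. If the $\chi$-component of $\varphi(x)$ is nonzero, then the Rankin $L$-function of the corresponding twist has a simple zero at 1.

For an elliptic curve over $\mathbb Q$ and a ring class character $\chi$, the height of this component is
$$\text{const}\cdot L'(g,\chi,1)\prod_v\alpha_v .$$
The constant is independent of $x$ and $\chi$. The factor $\alpha_v$ is the integral of the local matrix coefficient against $\chi_v$ over $K_v^\times/\mathbb Q_v^\times$, normalized by local $L$-factors [YZZ, Theorem 1.2].

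**(M)** The rational torsion subgroup and the maximal $\mu$-type subgroup of $J_0(p)$ both have order equal to the numerator of $(p-1)/12$ [Ma, Theorems 1 and 2]. Decomposing under $\operatorname{Gal}(K/\mathbb Q)$ gives $J_0(p)(K)[3]=0$ for $p\equiv4,7\pmod9$.

**Lemma 2.1.** *Let $a\in\mathbb Q^\times$, and let $(C,F)$ be $(E_a,\mathbb Q)$ or $(E_{aj_n},F_n)$. Put $k=FK$. Let $b\in K^\times$, and let $\varphi:X_1(N)\to E_b$ be a parametrization over $K$ attached to a newform, with $\varphi(\infty)=O$. View $C(k)$ inside $E_b(K^{\rm ab})$ by (2.1).*

*Suppose that for some point $x$ with CM by $K$, the $\mathcal O[\operatorname{Gal}(K^{\rm ab}/K)]$-module generated by $\varphi(x)$ contains a non-torsion point of $C(k)$. Then $C/F$ has BSD rank $[F:\mathbb Q]$.*

*Proof.* The twisting character over $k$ has $[k:K]$ extensions $\chi$ to $\operatorname{Gal}(K^{\rm ab}/K)$, and they are conjugate over $K$. Hence every one of these $\chi$-components of $\varphi(x)$ is nonzero. We have $L(C/F,s)=\prod_\chi L(\psi_b\chi^{-1},s)$.

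The Rankin $L$-function in (YZZ) is the product of $L(\psi_b\chi^{-1},s)$ and another entire Hecke $L$-function. So each factor vanishes to order at most 1. Some factor vanishes by (BF), and then all do by Shimura's algebraicity theorem.

Each $\psi_b\chi^{-1}$ is $\psi_a$ times a ring class character, so its theta series is a newform with trivial character. By Faltings, $\operatorname{Res}_{F/\mathbb Q}C$ is isogenous to a product of modular abelian varieties attached to these forms. By Gross–Zagier and Kolyvagin–Logachev [KL], simple zeros imply that each such variety has rank equal to its dimension and finite $Ш$. ∎

## 3. Descent

The Kummer map
$$\kappa:E_D(k)/\lambda E_D(k)\hookrightarrow k^\times/k^{\times3}$$
is given by $(x,y)\mapsto y+\delta$. It maps $E_D[\lambda]=\{O,(0,\pm\delta)\}$ onto $\langle D\rangle$. If $D$ is not a cube, the 3-primary torsion of $E_D(k)$ is therefore $E_D[\lambda]$.

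The function $t=(y+\delta)/2\delta$ satisfies
$$t(1-t)=-x^3/4\delta^2 .\tag{3.1}$$
So on $E_D(k)\setminus E_D[\lambda]$ we have $t(1-t)\sim D$ and $\kappa\sim tD$.

Let $W_v=\kappa(E_D(k_v))$, and let $\operatorname{Sel}(D)$ be the group of classes lying in every $W_v$. We use three local facts.

- $W_v$ is its own annihilator for the cubic Hilbert symbol, by Tate duality.
- If $3\mid v(D)$, then $W_v$ consists of unit classes, by (3.1).
- If $v\nmid3$, then $|W_v|=3$. Thus $W_v=\langle D\rangle$ when $D$ is not a local cube.

Now let $k\subset k'=k(\sqrt[3]\theta)$ be consecutive layers of the cyclotomic or anticyclotomic $\mathbb Z_3$-extension of $K$, with $[k:K]=d=3^n$. Let $\mathfrak l$ be the prime of $k$ above 3, and put $N=N_{k/K}$. The valuations of $\theta$ away from $\mathfrak l$ are divisible by 3. Let $D=a\theta$ with $a\in\mathbb Q^\times$.

Choose a generator $\sigma$ of $\operatorname{Gal}(k'/K)$ with $\chi_\theta(\sigma^d)=\omega$. By (2.1), $E_D(k)$ is a module over
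$$\mathcal O[\sigma]/(\sigma^d-\omega)=\mathbb Z[\zeta_{3d}].$$
Put $\varpi=\sigma-1$, so that $(\lambda)=(\varpi^d)$. Since $\sigma\theta\sim\theta$, the map $\kappa$ is $\sigma$-equivariant. The same statements hold over $k_{\mathfrak l}$.

**Lemma 3.1.** *The field $K(\sqrt[3]{N\theta})$ is the cubic subextension of $k'/K$. If $n\ge1$, then:*

*(i) The $\sigma$-invariants of $k^\times/k^{\times3}$ are the direct sum of $\langle\theta\rangle$ and the image of $K^\times$.*

*(ii) $\langle D\rangle$ is a direct summand of $\operatorname{Sel}(D)$ as a $\sigma$-module.*

*(iii) If $w\in K^\times$ lies in $\operatorname{Sel}(D)$, and $\mathfrak p\neq(\lambda)$ does not split completely in $k$, then $3\mid v_{\mathfrak p}(w)$.*

*Proof.* Let $\chi$ be a faithful character of $\operatorname{Gal}(k'/K)$ extending $\chi_\theta$. The corestriction of $\chi_\theta$ is $\chi^d$. This gives the first claim.

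An invariant cubic character of $G_k$ extends to $G_K$. The cube of the extension factors through $\operatorname{Gal}(k/K)$, so the extension is a cubic character times a power of $\chi$. The sum in (i) is direct because $k'/K$ is cyclic.

The norm is $\sigma$-invariant and $N(D)\sim N\theta\not\sim1$. This gives (ii).

In (iii), let $v\mid\mathfrak p$. The units of $K_{\mathfrak p}$ are cubes in $k_v$, whereas $\theta$ is a nontrivial unit class there. So the image of $K^\times$ meets $W_v=\langle D\rangle$ trivially. ∎

**Lemma 3.2.** *Let $k=K_n$ and $j=j_n$.*

*(i) If $v_{\mathfrak l}(D)\equiv1\pmod3$, then $2\notin W_{\mathfrak l}$.*

*(ii) We have $v_{\mathfrak l}(j)\equiv2\pmod 3$, and $N\kappa(E_{2j}(k))$ contains the classes of 2 and 3.*

*Proof.* (i) Scale so that $v_{\mathfrak l}(\delta)=1$. Write $U^i$ for the higher unit groups of $k_{\mathfrak l}$. The point $(1,\sqrt{1+\delta^2})$ has Kummer value in $U^1\setminus U^2$.

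The symbol $(\cdot,2)_{\mathfrak l}=(N(\cdot),2)_\lambda$ is trivial on $U^2$. Indeed, $H_6/K$ has conductor 6, and $N(U^2)\subset1+\lambda^2\mathcal O_\lambda$ for a totally wildly ramified Galois extension.

On the other hand, $k_{\mathfrak l}(\sqrt[3]2)/k_{\mathfrak l}$ is ramified, because $K_\lambda(\sqrt[3]2,\sqrt[3]3)/K_\lambda$ is totally ramified of degree 9. So the symbol is nontrivial on $U^1/U^2\cong\mathbb F_3$. Thus 2 does not annihilate $W_{\mathfrak l}$.

(ii) Take a curve $y^2=x^3+\alpha x+\beta$ over $k$ with invariant $j$. Its 2-division field is $H_{2\cdot3^{n+1}}=k(\sqrt[3]2)$. Hence $\delta=\sqrt{\beta^2/4+\alpha^3/27}$ lies in $k$, and Cardano's formula gives $\beta/2+\delta\sim2^{\pm1}$.

This is the Kummer value of the point $(-\alpha/3,\beta/2)$ on $y^2=x^3+\delta^2$. Since $j=64\alpha^3/\delta^2\sim\delta$, that curve is $E_{2j}$. Thus $2\in\kappa(E_{2j}(k))$.

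By (i), $v_{\mathfrak l}(j)\not\equiv1$. Since $Nj\sim3^{\pm1}$, also $v_{\mathfrak l}(j)\not\equiv0$.

For $n=0$, the image of $\kappa$ contains 2 and $2j\sim6$, as required. Let $n\ge1$, so that $N(2j)\sim3^{\pm1}$. The module $V=E_{2j}(k)\otimes\mathbb Z_3$ is the sum of $E_{2j}[\lambda]$ and a free $\mathbb Z_3[\zeta_{3d}]$-module. So the invariants of $V/\lambda V$ are generated by torsion and by $\varpi^{d-1}V$.

Modulo 3, $\varpi^{d-1}$ is the norm. Hence $2\sim N\kappa(X)\cdot(2j)^i$ in $k$ for some $X$ and $i$. Lemma 3.1(i) forces $3\mid i$. Therefore $N\kappa(X)\in2\langle3\rangle$ in $K^\times/K^{\times3}$. ∎

**Proposition 3.3.** *Let $m$ be as in Theorem 2. In each of the following cases $\operatorname{Sel}(D)=\langle D\rangle$, the curve $E_D/k$ has BSD rank 0, and $\mathfrak B(E_D/k)=1$:*

*(a) $k=\mathbb Q(\zeta_{3d})$ and $D=2q\zeta_{3d}^{\pm1}$;*

*(b) $k=K$ and $D=18q$, where 3 is not a cube modulo $p$;*

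*(c) $k=K_n$ and $D=2mj_n^{2}$, where $d>s(m)$.*

*If $k=K_n$, $D=2mj_n$ and $d>s(m)$, then $\operatorname{Sel}(D)^\sigma\subset\langle D,2\rangle$ and $\dim\operatorname{Sel}(D)\le d+1$.*

*Proof.* If $\operatorname{Sel}(D)=\langle D\rangle$, the $3^\infty$-Selmer group is finite. The variety $\operatorname{Res}_{k/\mathbb Q}E_D$ is isogenous to a product of varieties attached to CM newforms, so (BT) and (BF) apply. It remains to compute the Selmer groups. All congruences below are modulo 3.

*Case (a), $n=0$.* Write $D=2q\omega^f$ with $f=\pm1$, and write $(2/\pi)_3=\omega^r$. Cubic reciprocity gives $(\bar\pi/2)_3=\omega^{-r}$ and $(\bar\pi/\pi)_3=1$. Modulo $D$, a Selmer class has the form $w=\omega^a2^b\bar\pi^c$. The local conditions give:

- at $\pi$, $w$ is a cube, so $ea+rb\equiv0$;
- at $\lambda$, $(w,\omega)_\lambda=1$, so $b+ec\equiv0$ by the product formula;
- at 2, $wD^{-b}$ is a cube, so $a-fb-rc\equiv0$.

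Substituting the first two into the third gives $fb\equiv0$. Hence $w\sim1$.

*Case (b).* Here $3\in W_\lambda$, and $2\notin W_\lambda$ by Lemma 3.2(i). Modulo $D$, write $w=\omega^a2^b3^c\bar\pi^f$. The relation $(w,3)_\lambda=1$ gives $(3/\bar\pi)_3^f=1$, so $f\equiv0$. The conditions at $2$, $\lambda$ and $\pi$ then give in turn $a\equiv0$, $b\equiv0$ and $c\equiv0$.

In the remaining cases $n\ge1$. By Lemma 3.1(ii), write $\operatorname{Sel}(D)=\langle D\rangle\oplus S$. Then $\dim S\le d\dim S^\sigma$. By Lemma 3.1(i), it suffices to find the Selmer classes $w$ coming from $K^\times$.

*Case (a), $n\ge1$.* The primes $2,\pi,\bar\pi$ are inert in $k$, and $\omega$ is a cube in $k$. So Lemma 3.1(iii) gives $w\in\langle3\rangle$.

The 3-adic completion of $E_D(k_{\mathfrak l})$ has rank one over $\mathbb Z_3[\zeta_{3d}]$ and torsion $E_D[\lambda]$. Hence $\dim W_{\mathfrak l}^\sigma=2$. This space contains $D\sim\zeta_{3d}^{\pm1}$. It also contains the unramified class $u$, since $W_{\mathfrak l}$ consists of unit classes and is its own annihilator.

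The classes $\zeta_{3d},u,3$ are independent, because $k_{\mathfrak l}(\zeta_{9d},\sqrt[3]3)/k_{\mathfrak l}$ is totally ramified of degree 9. So $3\notin W_{\mathfrak l}$, and $S=0$.

*Case (c) and the last assertion.* No prime of $K$ dividing $m$ splits completely in $k$, and 3 is a cube in $k$. So $w\in\langle\omega,2\rangle$. For $v\mid2$, the field $k_v$ is $\mathbb Q_2(\omega)$ and $W_v=\langle2\rangle$. Hence $w\in\langle2\rangle$, which proves the last assertion. In case (c), Lemma 3.2 excludes 2 as well. ∎

## 4. Points from level 9p

### The parametrization

Let $A=E_{\pi^e}$. By cubic reciprocity,
$$\psi_{\pi^e}((\alpha))=\alpha\,(\alpha/\pi)_3^{-e}\qquad(\alpha\equiv1\bmod 3).$$
The right side is unchanged by $\alpha\mapsto\omega\alpha$, so the conductor is $\lambda\pi$. The theta series $f$ is a newform of level $9p$ with a cubic character of conductor $p$. Its coefficients are supported on integers $\equiv1\pmod3$.

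Use the model of $X_1(9p)$ that classifies embeddings of $\mu_{9p}$. The cusp $\infty$ is rational on it. Over $K$, the surface $A_f$ is isogenous to $A\times\bar A$, where $\bar A=E_{\bar\pi^e}$. The two factors have different bad primes, so they are not isogenous over $K$.

There is therefore a $K$-morphism $\varphi:X_1(9p)\to A$ with $\varphi(\infty)=O$ whose differential is a multiple of an eigenform $g\in\{f,\bar f\}$. Let $\varepsilon$ be the character of $g$, and put
$$\Phi(z)=\varphi(z/3),\qquad \omega_g=g(z/3)\,dz.$$

The group $\{\gamma\in\Gamma_0(p):\gamma\equiv\pm1\bmod3\}$ acts on $\omega_g$ through $\varepsilon$, and $z\mapsto z+1$ acts by $\omega$. The Fricke involution of level $9p$ becomes $w_p:z\mapsto-1/pz$. It exchanges $\omega_g$ and $\omega_{\bar g}$ up to scalars. So $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$ also acts on $\omega_g$ by a primitive cube root of unity.

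These elements generate $\Gamma_0(p)$. Hence $\Gamma_0(p)$ acts on $\omega_g$ by
$$\rho=\varepsilon\nu,$$
where $\nu$ is the cubic character of $\mathrm{PSL}_2(\mathbb Z)$ taking $z\mapsto z+1$ to $\omega$. Let $X_\rho\to X_0(p)$ be the cyclic cubic cover defined by $\ker\rho$.

The periods of $\omega_g$ over $\ker\rho$ form an $\mathcal O$-lattice commensurable with that of $A$. Since $K$ has class number one, we may multiply $\varphi$ by an element of $K^\times$ to make the two lattices equal. The new map is still defined over $K$, since a multiple of it is. Then $\Phi$ defines a map $X_\rho\to A$ that is surjective on $H_1$, and
$$\Phi(\gamma z)=[\rho(\gamma)]\Phi(z)\qquad(\gamma\in\Gamma_0(p)).$$
In particular $\Phi(0)\in A[\lambda]$. By the $q$-expansion principle, $t\circ\Phi\in K(X_0(p))$.

Let $\bar\Phi$ be the conjugate parametrization of $\bar A$. Comparing differentials and period lattices gives an isomorphism $\iota:A\to\bar A$ over $\bar{\mathbb Q}$ with
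$$\bar\Phi(w_pz)=\iota\big(\Phi(z)-\Phi(0)\big).\tag{4.1}$$

**Lemma 4.1.** $\Phi(0)\ne O$.

*Proof.* The cover $X_\rho\to X_0(p)$ can ramify only over the two cusps and the two elliptic points of order 3. The latter are $(\mathcal E,\mathcal E[\pi])$ and $(\mathcal E,\mathcal E[\bar\pi])$ with $\mathcal E=\mathbb C/\mathcal O$.

On the automorphism $\omega$ of these two points, $\nu$ takes the same nontrivial value. The character $\varepsilon$ takes mutually inverse values, which are nontrivial because $p\not\equiv1\pmod9$. So exactly one of these two points is a branch point.

The function $u=(1-t)/t$ on $A$ has divisor $3(0,\delta)-3(0,-\delta)$. Its cube root defines a connected étale cover of $A$.

Suppose $\Phi(0)=O$. Then $u\circ\Phi\in K(X_0(p))$ has order 0 at both cusps. Its order is divisible by 3 at every point that is not a branch point. As its divisor has degree 0, the same holds at the one remaining point.

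So the divisor is three times a $K$-rational divisor, which is principal by (M). Then $u\circ\Phi$ is a cube over $\mathbb C$, and $\Phi$ lifts to the étale cover. This contradicts surjectivity on $H_1$. ∎

Below, reductions are taken over an extension where the curve has good reduction. A torsion point reducing to $O$ at a place above $\pi$ is killed by a power of $\pi$, and similarly for $\bar\pi$.

**Lemma 4.2.** *Let $z$ lie over $(\mathcal E,\mathcal E[\pi])\in X_0(p)$, where $\mathcal E$ has CM by $\mathcal O_c$ and $p\nmid c$. Then $\Phi(z)\equiv O$ at every place above $\pi$, and $\Phi(z)\equiv\Phi(0)$ at every place above $\bar\pi$. In particular, $\Phi(z)$ has infinite order.*

*Proof.* The $\mu$-model of $X_1(9p)$ is smooth over $\mathbb Z_{(p)}$. Its special fibre is geometrically irreducible and contains $\infty$ [DI, §9.3]. So $\varphi$ extends to a map into the Néron model of $A$ at $\pi$, sending the special fibre into the identity component.

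That component is $\mathbb G_a$. It therefore maps to $O$ in the good model over an extension. Thus every integral point of the $\mu$-model has image reducing to $O$.

At a place above $\pi$, the group $\mathcal E[\pi]$ is the connected part of $\mathcal E[p]$, and it becomes $\mu_p$ after an extension. Hence $z/3$ is such an integral point. This proves the first congruence.

The point $w_pz$ lies over a pair $(\mathcal E',\mathcal E'[\bar\pi])$. The same argument for $\bar\Phi$, together with (4.1), gives the second congruence.

If $\Phi(z)$ were torsion, both $\Phi(z)$ and $\Phi(z)-\Phi(0)$ would have $p$-power order. This contradicts Lemma 4.1. ∎

### Identifying the twist

Let $c=2\cdot3^i$ with $i\ge0$, and let $\mathcal E=\mathbb C/\mathcal O_c$. Choose $z_c$ over $(\mathcal E,\mathcal E[\pi])$, and put $t_c=t(\Phi(z_c))\in H_c$. By Lemma 4.2, $t_c\ne0,1,\infty$.

**Lemma 4.3.** *We have $t_2(1-t_2)\sim2q$ in $K$. If $c=2\cdot3^{n+1}$, then $t_c(1-t_c)\sim qj_n$ in $H_c=K_n(\sqrt[3]2)$.*

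*Proof.* Weber's function $\gamma_2=j^{1/3}$ transforms by $\nu^{-1}$. So $\xi=\gamma_2\cdot(x\circ\Phi)$ is a $K$-rational function on the $\mu$-model of $X_1(p)$, with character $\varepsilon$. By (3.1),
$$t_c(1-t_c)\sim\pi^e\,\xi(z_c)^3/j(z_c).$$

By the Weil pairing, Galois acts on $\operatorname{Isom}(\mu_p,\mathcal E[\pi])$ through the inverse of its character on $\mathcal E[\bar\pi]$. So it acts on $\xi(z_c)$ through a fixed cubic character of its action on $\mathcal E[\bar\pi]$.

We may choose $\mathcal E/H_c$ to be isogenous to $E_2$ by an isogeny of degree $c$. Indeed, $\mathbb C/\mathcal O_2$ has a model 2-isogenous over $\mathbb Q$ to $y^2=x^3+1$, and the remaining cyclic isogeny is rational over $H_c$.

The Frobenius at $(\alpha)$ acts on $E_2[\bar\pi]$ by $\psi_2((\alpha))$, and
$$\big(\psi_2((\alpha))/\bar\pi\big)_3^{\,e}=(\bar\pi/\alpha)_3^{\,e}\,(2/\alpha)_3^{-1}.$$
Hence $\xi(z_c)^3\sim(\bar\pi^e/2)^{\pm1}$, with a sign independent of $c$.

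To find the sign, take $c=2$, so that $H_c=K$. By (4.1), $t\circ\bar\Phi\circ w_p$ is obtained from $t\circ\Phi$ by a Möbius map permuting $0,1,\infty$. Such maps preserve $t(1-t)$ modulo cubes. Also $w_p$ sends $(\mathcal E,\mathcal E[\pi])$ to its complex conjugate, since $\mathcal O_2$ has class number one.

So the class of $t_2(1-t_2)$ is fixed by conjugation. Its valuations at $\pi$ and $\bar\pi$ agree modulo 3, which forces the sign $+$. Thus
$$t_c(1-t_c)\sim q/(2j(z_c)).$$

For $c=2$, use $j(z_2)=54000\sim2$. For $c=2\cdot3^{n+1}$, note that the two $j$-functions on $X_0(2)$ are $(h+256)^3/h^2$ and $(h+16)^3/h$ in a rational coordinate $h$. Their product is a cube. So $j(z_c)j_n\sim1$ in $H_c$, where also $2\sim1$. ∎

**Corollary 4.4.** *$E_{2q}/\mathbb Q$ has BSD rank 1 for every $p\equiv4,7\pmod9$.*

*Proof.* By (3.1) and Lemma 4.3, the non-torsion point $\Phi(z_2)$ twists to a point of $E_{2q}(K)$. Apply Lemma 2.1. ∎

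### Proof of Theorem 1(b)

Put $k=K_n$, $j=j_n$ and $c=2\cdot3^{n+1}$. Let $\tau$ generate $\operatorname{Gal}(k(\sqrt[3]2)/k)$. By Lemma 4.3, $\Phi(z_c)$ twists to a point $P\in E_{qj}(k(\sqrt[3]2))$. The twisting isomorphism is defined over $K_{n+1}(\sqrt[3]{\bar\pi})$, which is unramified at 2.

By Lemma 4.2, every $\tau^iP$ reduces to $O$ above $\pi$, and to one fixed nonzero $\lambda$-torsion point above $\bar\pi$. Hence the points
$$(1+\tau+\tau^2)P,\qquad(\tau-[\omega])P,\qquad(\tau-[\omega^2])P$$
reduce to $O$ above both primes. Each of them is therefore zero if it is torsion.

The CM point $z_c/3$ occurs in the Hecke divisor $T_2(x')$ of a CM point $x'$ of odd conductor. Inertia at 2 fixes $x'$ and permutes the three points of $T_2(x')$ transitively. Since $a_2(g)=0$, the point $(1+\tau+\tau^2)P$ is torsion, hence zero.

The other two points are then eigenvectors of $\tau$. They give a point of $E_{2qj}(k)$ and a point of $E_{4qj}(k)$. By Lemma 2.1, it suffices to show that the point of $E_{2qj}(k)$ is nonzero.

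Suppose it is zero. Then $P$ itself twists to a point $P'\in E_D(k)$ with $D=4qj$. For $v\mid p$, the group $E_D(k_v)$ is the sum of $E_D[\lambda]$ and a pro-$p$ group that reduces to $O$ in the good model. Therefore
$$\kappa(P')\sim1\ \text{ at all }v\mid\pi,\qquad\kappa(P')\sim D^{\pm1}\ \text{ at all }v\mid\bar\pi,$$
with a sign independent of $v$.

Let $w\in\kappa(E_{2j}(k))$. The symbol $(\kappa(P'),w)_v$ is trivial at every $v\nmid\bar\pi$:

- for $v\mid\pi$, the first class is trivial;
- for $v\nmid6p$, both are unit classes;
- for $v\mid2$, both lie in $\langle2\rangle$;
- for $v=\mathfrak l$, both lie in the same $W_{\mathfrak l}$, because $D/2j=2q$ is a local cube.

At $v\mid\bar\pi$, both $4j$ and $w$ are unit classes. The product formula now gives
$$1=\prod_{v\mid\bar\pi}(q,w)_v=(q,Nw)_{\bar\pi}.$$
By Lemma 3.2(ii), we can take $Nw\sim2$, and also $Nw\sim3$. So both 2 and 3 are cubes modulo $p$, contrary to hypothesis. ∎

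## 5. Points from level 36 and their exact index

We now assume the hypotheses of Theorem 2. Put
$$k=K_n,\quad k'=K_{n+1},\quad j=j_n,\quad d=3^n,\quad r=\operatorname{rad}(m),\quad s=s(m)<d.$$

The substitution $z\mapsto z/6$ identifies $X(6)$ with $X_0(36)$. The latter is the curve $y^2=x^3+1$, which is $E_2$ over $K$. Let $\Psi:\mathbb H\to E_2(\mathbb C)$ be *twice* this parametrization.

The group $\mathrm{PSL}_2(\mathbb Z/6)=S_3\times A_4$ acts faithfully on the curve. Its commutator subgroup $A_3\times V_4$ acts by translations. The element $z\mapsto z+2$ of $A_4$ acts by $[\omega]$, as one sees on the differential $\eta^4(z)\,dz$.

So $A_3$, which commutes with $[\omega]$, acts by translation by $E_2[\lambda]$. The group $V_4$ acts by translation by 2-torsion, which the doubling removes.

Suppose that $\mathbb Z+z\mathbb Z$ has multiplier ring $\mathcal O_c$, with $c$ odd and divisible by 3. Put $P=\Psi(z)$. By the theory of complex multiplication, $P\in E_2(H_{6c})$. The group $\operatorname{Gal}(H_{6c}/H_c)=(\mathcal O_c/6)^\times/\pm1$ acts on $P$ through its embedding in $\mathrm{PSL}_2(\mathbb Z/6)$.

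Thus there are generators $\tau$ of $\operatorname{Gal}(H_{6c}/H_{3c})$ and $\tau'$ of $\operatorname{Gal}(H_{6c}/H_{2c})$ with
$$\tau P-P\in E_2[\lambda]\setminus\{O\},\qquad\tau'P=[\omega]P.$$

Since $K(E_2[3])=K(\sqrt[3]2)$, there is a point $T\in E_2[3]\setminus E_2[\lambda]$ with $\tau T-T=\tau P-P$. Then $Q=P-T$ lies in $E_2(H_{3c})$, and
$$\tau'Q=[\omega]Q+T',\qquad T'=[\omega-1]T\in E_2[\lambda]\setminus\{O\}.\tag{5.1}$$

Apply this with $c=3d$ to obtain $P_0$ and $Q_0\in E_2(k')$. Then descend by one $\ell$-isogeny for each prime $\ell\mid r$. This gives a point with $c=3dr$, and corresponding points $P$ and $Q$.

Let $\Delta=\operatorname{Gal}(H_{18dr}/H_{18d})$. The usual Hecke relation at split primes gives
$$\sum_{g\in\Delta}gQ\equiv\prod_{\ell\mid r}\big(a_\ell-\mathrm{Fr}_\ell-\mathrm{Fr}_\ell^{-1}\big)Q_0\pmod{E_2[\lambda]}.\tag{5.2}$$
Here $\mathrm{Fr}_\ell\in\operatorname{Gal}(k'/K)$ is the Frobenius of a prime above $\ell$. The error term lies in $E_2[\lambda]$ because it is a 3-torsion point defined over $k'$.

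Define
$$R=\sum_{g\in\Delta}[\chi_m(g)]^{-1}gQ=\sum_{g\in\Delta}[\chi_m(g)]^{-1}gP.$$
This point is defined over $M=k'(\sqrt[3]m)$. The element $\tau'$ restricts to a generator of $\operatorname{Gal}(M/k(\sqrt[3]m))$. So by (2.1), $R$ belongs to $E_{2mj}(k)$ or to $E_{2mj^2}(k)$.

**Proposition 5.1.** *The point $R$ is non-torsion and lies in $C(k)$, where $C=E_{2mj}$. Moreover $Ш(C/k)[3]=0$, and the index*
$$I=[C(k)/{\rm tors}:\mathbb Z[\zeta_{3d}]R]$$
*is finite with $v_3(I)=s-1$.*

*Proof.* Extend $\sigma$ to $M$ so that it fixes $\sqrt[3]m$. Consider the $\mathbb F_3[\sigma]$-module
$$\mathcal N=E_2(M)\big/\big(\lambda E_2(M)+E_2[\lambda]\big).$$
As $\sqrt[3]2\notin M$, no nonzero point of $E_2[\lambda]$ lies in $\lambda E_2(M)$. All torsion points map to zero in $\mathcal N$. Define the *length* of a point to be the least $i$ such that $\varpi^i$ kills its image in $\mathcal N$.

We have $\varpi^d\equiv\sigma^d-1\pmod3$. So (5.1), applied to $Q_0$, gives
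$$\varpi^dQ_0\equiv\pm T'\pmod{\lambda E_2(M)}.$$
Thus $Q_0$ has length at most $d$. If its length were smaller, applying $\varpi$ once more would put $T'$ in $\lambda E_2(M)$. Hence $Q_0$ has length exactly $d$.

Rational 3-torsion gives $a_\ell\equiv2\pmod3$. The factor at $\ell$ in (5.2) is therefore congruent to $-\mathrm{Fr}_\ell^{-1}(\mathrm{Fr}_\ell-1)^2$. Since $\mathrm{Fr}_\ell$ generates a subgroup of index $s(\ell)/2$, this is a unit times $\varpi^{s(\ell)}$.

Also $R$ is congruent to the left side of (5.2) modulo $\lambda E_2(M)$, as one sees by first taking the trace of $Q$ to $M$. So $R$ has length $d-s>0$. In particular it is non-torsion. By Proposition 3.3(c), it lies in $C(k)$.

Put $V=C(k)\otimes\mathbb Z_3$. We now have $\dim V/\lambda V\ge d+1$, while Proposition 3.3 gives $\dim\operatorname{Sel}(2mj)\le d+1$. Hence $Ш(C/k)[3]=0$, and for some $G$,
$$V=\mathbb Z_3[\zeta_{3d}]G\oplus C[\lambda],\qquad\operatorname{Sel}(2mj)^\sigma=\langle2mj,2\rangle .$$

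The Kummer maps of $C$ and $E_2$ agree over $M=k(\sqrt[3]m,\sqrt[3]j)$. So the kernel of $V/\lambda V\to\mathcal N$ corresponds to
$$\operatorname{Sel}(2mj)\cap\langle2,m,j\rangle=\operatorname{Sel}(2mj)^\sigma.$$
Thus $G$ has length $d-1$. Comparing lengths, $R$ is a unit times $\varpi^{s-1}G$, modulo torsion. ∎

By Lemma 2.1, $C/F_n$ has BSD rank $d$.

## 6. The 3-part of the BSD formula

Write $\doteq$ for equality up to a power of 2. Let $\Omega$ be the real period of $y^2=x^3+1$. Its complex period is $\Omega^2/\sqrt3$. Let $\langle\ ,\ \rangle$ be the Hermitian extension of the height pairing relative to $K$.

**Lemma 6.1.** *Let $c=3^ir$, where $i\ge0$ and $r>1$ is a product of distinct primes $\equiv1\pmod3$. Let $P=\Psi(z)$, where $\mathbb Z+z\mathbb Z$ has multiplier ring $\mathcal O_c$. Let $\chi$ be a ring class character of conductor $3c$, and put*
$$y_\chi=\sum_{g\in\operatorname{Gal}(H_{6c}/K)}\chi(g)^{-1}\,gP\in E_2(H_{6c})\otimes_{\mathbb Z}\mathbb C .$$
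*Then $\langle y_\chi,y_\chi\rangle\doteq27c\,\Omega^{-2}L'(E_2,\chi,1)$.*

*Proof.* We find how the factors $\alpha_v$ in (YZZ) depend on the data. At $v\nmid6r$ everything is unramified.

*At 2.* The group $(K\otimes\mathbb Q_2)^\times$ fixes the vector, and $\chi$ is trivial on it. So $\alpha_2$ is constant.

*At $\ell\mid r$.* In the Kirillov model, the vector is the translate of the spherical vector by $\left(\begin{smallmatrix}1&1/\ell\\0&1\end{smallmatrix}\right)$, up to the action of the torus. Its Mellin transform against a character of conductor $\ell$ is a Gauss sum divided by $\ell-1$. So $\alpha_\ell$ is $\ell/(\ell-1)^2$ times the unramified value.

*At 3.* The representation is supercuspidal of depth zero. It is induced from the two-dimensional representation of $\mathrm{PGL}_2(\mathbb F_3)\cong S_4$, and our vector is a real vector in that two-dimensional space. Its matrix coefficient is supported on $\mathbb Q_3^\times\mathrm{GL}_2(\mathbb Z_3)$.

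This group meets the torus in $\mathbb Q_3^\times(\mathcal O_c\otimes\mathbb Z_3)^\times$, whose volume modulo the centre is proportional to $3^{-i}$. The intersection acts through a group of order 3, on which $\chi$ is nontrivial. A real vector has half its squared norm in each nontrivial eigenline. The local Rankin $L$-factor is 1. So $\alpha_3$ is a constant times $3^{-i}$.

Now $y_\chi$ is $[H_{6c}:K]=3^{i+1}\prod_{\ell\mid r}(\ell-1)$ times the $\chi$-component of $P$. It follows that
$$\langle y_\chi,y_\chi\rangle=C_0\,c\,L'(E_2,\chi,1)$$
for an absolute constant $C_0$.

To evaluate $C_0$, take $c=7$, $z=7\omega$ and $\chi=\chi_7$. The explicit Gross–Zagier formula [GJM, Theorem 3.1] states that
$$L'(E_2,\chi,1)\doteq\frac{\Omega^2}{3c}\langle S,S\rangle\ne0,$$
where $S$ is the trace of $P$ to $K(\sqrt[3]7)$. A generator of $\operatorname{Gal}(K(\sqrt[3]7)/K)$ acts on $S$ by $[\omega^{\pm1}]$, so $\langle y_\chi,y_\chi\rangle\doteq9\langle S,S\rangle$. Hence $C_0\doteq27\Omega^{-2}$. ∎

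### Proof of Theorem 2

Let $C'=E_{2m^2j^2}$. Proposition 3.3(c), applied to the cube-free part of $m^2$, shows that $C'/k$ has BSD rank 0, that $Ш(C'/k)[3]=0$, and that $\mathfrak B(C'/k)=1$. We compute $\mathfrak B(C/k)\mathfrak B(C'/k)$.

*Regulator.* Write $R=\sum_\iota R_\iota$ in $C(k)\otimes\mathbb C$, according to the $2d$ embeddings $\iota$ of $\mathbb Z[\zeta_{3d}]$. The components are orthogonal.

They correspond to the $2d$ characters $\chi$ of $\operatorname{Gal}(M/K)$ that restrict to $\chi_{mj}^{\pm1}$ over $k$. These have conductor $9dr$. The product of the functions $L(E_2,\chi,\cdot)$ over these characters is $L(C/k,\cdot)L(C'/k,\cdot)$.

Since $\tau'P=[\omega]P$, the endomorphism $[\omega]$ acts on $y_\chi$ by $\chi(\tau')$. Summing first over $\Delta$, and then over the groups $\langle\tau\rangle$ and $\langle\sigma\rangle$ of orders 3 and $3d$, gives $y_\chi=9d\,R_\iota$.

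Heights relative to $k$ are $d$ times heights relative to $K$. By Lemma 6.1 with $c=3dr$, the height of $R_\iota$ relative to $k$ is $\doteq r\Omega^{-2}L'(E_2,\chi,1)$. Since $|\operatorname{disc}\mathbb Z[\zeta_{3d}]|=(3d^2)^d$, we obtain
$$I^2\operatorname{Reg}(C/k)\doteq(3d^2)^d\,(r/\Omega^2)^{2d}\,L^*(C/k,1)\,L(C'/k,1).\tag{6.1}$$

*Tamagawa numbers.* The two curves have equations $y^2=x^3+\delta^2$ with $\delta=mj$ and $\delta=(mj)^2$. They have good reduction outside $6m$.

At the $d$ primes above 2, both are isomorphic to $y^2=x^3+1$. This equation is minimal of type IV, with $c_v=3$.

At $\mathfrak l$ and at the $s$ primes above $m$, scale so that $v(\delta)\in\{1,2\}$. Tate's algorithm shows that the equation is then minimal of type IV or IV\*. Again $c_v=3$, because the constant term is a square. Thus
$$\prod_vc_v(C)\,c_v(C')=3^{2(d+1+s)}.\tag{6.2}$$

*Periods.* Let $\mathfrak d$ be the cube-free part of the ideal $(\delta)$. The minimal equations just described give the period
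$$(\Omega^2/\sqrt3)^d\,(\mathrm N\mathfrak d)^{-1/3}\,|\operatorname{disc}k|^{-1/2}.$$
For our two curves, $\mathfrak d\mathfrak d'=(r\mathfrak l)^3$, and $r\mathfrak l$ has absolute norm $3r^{2d}$.

For $1\le i\le n$, the group $\operatorname{Gal}(k/K)$ has $2\cdot3^{i-1}$ characters of conductor $\lambda^{2i+2}$. The conductor–discriminant formula gives $|\operatorname{disc}k|=(3d)^{2d}/3$. Therefore
$$\Omega(C/k)\,\Omega(C'/k)\doteq(\Omega^2/r)^{2d}\,(3d^2)^{-d}\,3^{-2d}.\tag{6.3}$$

*Conclusion.* Both torsion groups have 3-part of order 3. Both Tate–Shafarevich groups are finite of order prime to 3. So (6.1)–(6.3) show that $\mathfrak B(C/k)\mathfrak B(C'/k)$ is rational, with 3-adic valuation
$$2v_3(I)+2d+4-2(d+1+s)=2\big(v_3(I)-(s-1)\big).$$
This is zero by Proposition 5.1. Since $\mathfrak B(C'/k)=1$, we get $\mathfrak B(C/k)\in\mathbb Z_{(3)}^\times$. Finally, $\mathfrak B(C/k)=\mathfrak B(C/F_n)^2$ by (W). ∎

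## 7. Proof of Theorem 1

Part (b) was proved in §4.

**(a)** By Corollary 4.4, $E/K$ has BSD rank 2. By (W), passing from $\mathbb Q(\zeta_{3d})$ to $\mathbb Q(\zeta_{9d})$ adds the two curves of Proposition 3.3(a). Each has BSD rank 0 and $\mathfrak B=1$.

So $E/K\mathbb Q_n$ has BSD rank 2 and the same $\mathfrak B$ as $E/K$. By (W) again, $E/\mathbb Q_n$ has BSD rank 1, and $\mathfrak B(E/\mathbb Q_n)^2=\mathfrak B(E/\mathbb Q)^2$. The signs agree, because the central values of the nontrivial cyclotomic twists occur in complex conjugate pairs.

**(c)** Since 3 is not a cube modulo $p$, the primes $\pi$ and $\bar\pi$ are inert in $K_1=K(\sqrt[3]3)$, hence in $K_\infty$. Thus $s(q)=2$.

Passing from $K_i$ to $K_{i+1}$ adds the curves $E_{2qj_i}$ and $E_{2qj_i^2}$ over $K_i$. The first has BSD rank $2\cdot3^i$, by part (b). The second has BSD rank 0 and $\mathfrak B=1$, by Proposition 3.3(b) for $i=0$ and by Proposition 3.3(c) for $i\ge1$.

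Hence $E/K_n$ has BSD rank
$$2+\sum_{i<n}2\cdot3^i=3^n+1,$$
and $E/F_n$ has BSD rank $(3^n+1)/2$. Finally,
$$\mathfrak B(E/K_n)/\mathfrak B(E/K_1)=\prod_{i=1}^{n-1}\mathfrak B(E_{2qj_i}/K_i),$$
and this lies in $\mathbb Z_{(3)}^\times$ by Theorem 2. ∎

## References

- [BF] A. Burungale, M. Flach, *The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication*, Camb. J. Math. 12 (2024).
- [BKNO] A. Burungale, S. Kobayashi, K. Nakamura, K. Ota, *A local sign decomposition for symplectic self-dual Galois representations of rank two*, arXiv:2508.17776; *Anticyclotomic Iwasawa theory of CM elliptic curves at ramified primes*, arXiv:2608.06879.
- [BT1] A. Burungale, Y. Tian, *A rank zero p-converse to a theorem of Gross–Zagier, Kolyvagin and Rubin*, arXiv:2506.03465.
- [BT2] A. Burungale, Y. Tian, *A proof of Sylvester's conjecture*, arXiv:2609.14893.
- [Ca] F. Castella, *Tamagawa number conjecture for CM modular forms and Rankin–Selberg convolutions*.
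- [Cox] D. Cox, *Primes of the form x² + ny²*, Wiley, 1989.
- [CST] L. Cai, J. Shu, Y. Tian, *Cube sum problem and an explicit Gross–Zagier formula*, Amer. J. Math. 139 (2017).
- [DI] F. Diamond, J. Im, *Modular forms and modular curves*, CMS Conf. Proc. 17 (1995).
- [DV] S. Dasgupta, J. Voight, *Sylvester's problem and mock Heegner points*, Proc. Amer. Math. Soc. 146 (2018).
- [FW] Y. Fan, X. Wan, preprint on the p-adic Waldspurger formula at non-split primes and the converse of the Gross–Zagier–Kolyvagin theorem, 2023.
- [GJM] S. Gunri, S. Jha, D. Majumdar, *Explicit mock Heegner points and BSD formula on certain Mordell curves*, arXiv preprint, July 2026.
- [KL] V. Kolyvagin, D. Logachev, *Finiteness of the Shafarevich–Tate group and the group of rational points for some modular abelian varieties*, Leningrad Math. J. 1 (1990).
- [LX] H. Li, R. Xu, *On the Mordell–Weil rank of certain CM abelian varieties over anticyclotomic towers*, arXiv:2502.12648.
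- [Ma] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).
- [Mi] J. S. Milne, *On the arithmetic of abelian varieties*, Invent. Math. 17 (1972); *Arithmetic Duality Theorems*, §I.7.
- [OA] OpenAI, *The Selmer converse for elliptic curves at every prime* and *Exact Birch–Swinnerton-Dyer Formula from Low Selmer Corank*, preprints, 2026, github.com/openai/math.
- [YZZ] X. Yuan, S. Zhang, W. Zhang, *The Gross–Zagier Formula on Shimura Curves*, Ann. of Math. Studies 184, 2013.
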